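\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\Box$\medbreak}

\begin{document}

\title{Tight Bounds on the Number of Prime Implicants of a CNF Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the largest number of prime implicants of an $n$-variable
$k$-CNF formula is $3^{n-\Theta(n/k+\log n)}$ for all $2\le k\le n$.
Up to the implied constants this solves a problem of Talebanfard (2016),
who had a lower bound of $3^{n-O(n\log k/k)}$ and an upper bound only
for $k=2$. Explicitly, there are at most $(3-2/k)^n$ prime implicants,
and a randomized algorithm lists them in time within a polynomial factor
of this bound. We improve the bound to $2^n$ for $k=3$, and to the
optimal $3^{n/3}$ for $k=2$. For formulas with $m$ clauses of arbitrary
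width, $2n\le m\le n2^n$, we deduce that the maximum is
$3^{n-\Theta(n/\log(m/n)+\log n)}$.
\end{abstract}

\section{Introduction}

The classical method of Quine and McCluskey for minimizing a Boolean
function~\cite{Qui52,McC56} begins by listing its prime implicants, the
minimal partial assignments that force the function to be true. This
list can be much longer than the truth table. A function of $n$
variables can have $\Omega(3^n/n)$ prime implicants, and Chandra and
Markowsky~\cite{ChaMar78} showed that it never has more than
$O(3^n/\sqrt n)$. One expects fewer when the function is a conjunction
of clauses with at most $k$ literals each. For such a $k$-CNF formula,
Paturi, Pudl\'ak, and Zane~\cite{PPZ99} proved that at most $2^{n-n/k}$
prime implicants assign every variable. Talebanfard~\cite{Tal16} raised
the problem of finding the maximum number $p(n,k)$ of all prime
implicants. He proved that $p(n,2)\le(1+o(1))3^{n/3}$ and that
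$p(n,k)\ge 3^{n-O(n\log k/k)}$. We know of no later work on $p(n,k)$.
Treating the $2n$ literals as unrelated elements, and applying the bound
of Fomin et al.~\cite{FGLS19} on minimal hitting sets, gives roughly
$(2-1/k)^{2n}$. This is about $2.78^n$ for $k=3$, and exceeds $3^n$ for
all larger $k$.

Talebanfard's lower bound comes from dividing the variables into blocks
of size $k$ and placing on each block a function with $\Omega(3^k/k)$
prime implicants. By the Chandra--Markowsky bound, any construction of
this kind loses a factor of $\Omega(\sqrt k)$ per block, and so has a
factor of $\log k$ in its exponent. Lecomte and
Ramakrishnan~\cite{LecRam26} recently removed a similar factor from
depth-three circuits for majority, using clauses that compare shifted
weights of different blocks. Their tests are not monotone. This is an
obstacle here, because whether a set of literals implies a clause
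depends monotonically on the set, even when the clause contains
negations.

Here we show that the factor of $\log k$ can nevertheless be removed,
and that the resulting bound is optimal. For the lower bound, we let the
number of literals that a prime implicant takes from each block vary
freely. A short clause recovers this number from a few literals in the
other blocks, by a sequence of monotone estimates of increasing
precision, each rounded to a prescribed residue class. The rounding
costs only a constant factor per block. For the upper bound, we adapt
the monotone local search of Fomin et al.\ so that it never guesses both
a literal and its negation. For $k=2$ and $k=3$ we obtain better bounds
by a case analysis of the way literals occur in the formula.

\section{Preliminaries}

Throughout, $F$ is a formula on $n$ variables, not all of which need
occur in it. The letters $w,x,y,z$ denote literals, and $\bar x$ is the
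negation of $x$. A set of literals is {\em consistent} if it does not
contain a literal together with its negation. Both {\em clauses} and
{\em terms} are consistent sets of literals, read as disjunctions and
conjunctions respectively. There are $3^n$ terms. A CNF formula is a set
of clauses, and it is a $k$-CNF formula if each clause has at most $k$
literals. A {\em $j$-clause} has exactly $j$ literals. Logarithms are
binary.

A term $T$ implies $F$ if and only if it intersects every clause of $F$,
since a term disjoint from a clause extends to an assignment falsifying
that clause. It is a {\em prime implicant} if, in addition, none of its
proper subsets implies $F$. We write $p(F)$ for the number of prime
implicants. Equivalent formulas have the same prime implicants, and a
literal that does not occur in $F$ belongs to none of them.

We use two ways of eliminating a variable. The formula $F[x]$ is
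obtained by discarding the clauses that contain $x$ and deleting
$\bar x$ from the rest. The formula $F[x^*]$ is obtained by deleting
both $x$ and $\bar x$ from all clauses. Each is regarded as a formula on
$n-1$ variables. Let $T$ be a prime implicant of $F$. If $x\in T$ then
$T\setminus\{x\}$ is a prime implicant of $F[x]$, and if $T$ contains
neither $x$ nor $\bar x$ then it is a prime implicant of $F[x^*]$.
Repeating this observation, we see that at most $p(n-j,k)$ prime
implicants of a $k$-CNF formula have any one prescribed intersection
with the literals of $j$ given variables.

\section{Counting and Listing Prime Implicants}

Fix $k\ge2$ and let $q=1-1/k$. If $j_i\in\{0,1,2\}$ literals of the
$i$th variable occur in $F$, define
$$M(F)=\prod_{i=1}^n(1+qj_i)\le(3-2/k)^n.$$

\begin{figure}[t]
\begin{tabbing}
// Return each prime implicant of $F$ with probability at least $1/M(F)$.\\
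set sample (formula $F$, int $k$)\\
\{ \quad\=\\
\> $S=\emptyset$;\\
\> for $(i=1$; $i\le n$; $i$++$)$\\
\> \qquad\= add at most one literal of variable $i$ to $S$, choosing each\\
\> \> literal that occurs in $F$ with probability $q/(1+qj_i)$;\\
\> while (some clause of $F$ is disjoint from $S$)\\
\> \> add to $S$ a uniformly random literal of the first such clause;\\
\> return $S$;\\
\}
\end{tabbing}
\caption{Sampling procedure for prime implicants.}
\label{fig:sample}
\end{figure}

\begin{theorem}\label{thm:upper}
Every $k$-CNF formula $F$ satisfies $p(F)\le M(F)\le(3-2/k)^n$.
\end{theorem}

\begin{proof}
We may assume that no clause is empty. Consider the procedure of
Figure~\ref{fig:sample}, and fix a prime implicant $T$. The first loop
produces any given subset $S$ of $T$ with probability $q^{|S|}/M(F)$.
As long as the current set is a proper subset of $T$, it misses some
clause. Since $T$ intersects that clause, the second loop adds a new
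member of $T$ with probability at least $1/k$. The loop stops on
reaching $T$. Hence $T$ is returned with probability at least
$$\sum_{S\subseteq T}\frac{q^{|S|}}{M(F)}\Bigl(\frac1k\Bigr)^{|T|-|S|}
=\frac{(q+1/k)^{|T|}}{M(F)}=\frac1{M(F)}.$$
These events are disjoint for different $T$, so $p(F)\le M(F)$.
\end{proof}

The method of guessing part of a minimal solution and completing it by
branching is due to Fomin et al.~\cite{FGLS19}, and was developed
further by Gaspers and Lee~\cite{GasLee17}. Our only change is to draw
the guess from the consistent sets.

\begin{theorem}
The prime implicants of a $k$-CNF formula $F$ can be listed, with
probability at least $1-2^{-n}$, in time $(3-2/k)^n$ multiplied by a
polynomial in $n$ and the length of $F$.
\end{theorem}

\begin{proof}
If $F$ has an empty clause there is nothing to list. Otherwise, call the
procedure $\lceil2nM(F)\rceil$ times. Test each returned set for
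consistency and minimality, and store the survivors in a trie to remove
duplicates. A given prime implicant is missed with probability at most
$e^{-2n}$, and $3^ne^{-2n}\le2^{-n}$.
\end{proof}

\section{Clauses of Two or Three Literals}

\begin{theorem}\label{thm:two}
Every 2-CNF formula has at most $3^{n/3}$ prime implicants.
\end{theorem}

\begin{proof}
The claim is clear for $n=0$, and we proceed by induction. Add to $F$
every clause of at most two literals that it implies. If some clause has
at most one literal, then $p(F)\le3^{(n-1)/3}$. If $F$ contains both
$\{x,y\}$ and $\{\bar x,\bar y\}$, then each prime implicant includes
$\{x,\bar y\}$ or $\{\bar x,y\}$, so
$p(F)\le2\cdot3^{(n-2)/3}<3^{n/3}$.

Otherwise, view the clauses as the edges of a graph on the literals.
Suppose that $\{x,w\}$ and $\{\bar x,y\}$ are edges. The cases already
treated exclude $w=y$ and $w=\bar y$, so the implied clause $\{w,y\}$ is
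an edge too. Thus a neighbor $y$ of $\bar x$ is adjacent to $\bar x$ and
to every neighbor of $x$, and has larger degree than $x$. In particular,
the negation of a literal of maximum degree does not occur in $F$. Three
possibilities remain.

\begin{itemize}
\item Some literal $x$ has maximum degree $d\ge3$. Its neighbors belong
to $d$ different variables, since $F$ does not imply $x$. A prime
implicant that omits $x$ also omits $\bar x$ and contains all these
neighbors. Therefore
$$p(F)\le3^{(n-1)/3}+3^{(n-4)/3}<3^{n/3}.$$

\item All degrees are at most two, and some $x$ and $\bar x$ both occur.
Neither has maximum degree, so each has a single neighbor, say $w$ and
$y$ respectively. These neighbors are adjacent and have degree two, so
$\bar w$ and $\bar y$ do not occur. Hence $\{x,w\}$, $\{w,y\}$, and
$\{y,\bar x\}$ are the only clauses involving these three variables. On
them, a prime implicant must be $\{w,y\}$, $\{x,y\}$, or
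$\{w,\bar x\}$, and $p(F)\le3\cdot3^{(n-3)/3}$.

\item No variable occurs with both signs. The prime implicants are then
the minimal vertex covers of a graph with at most $n$ vertices. Their
complements are its maximal independent sets, of which there are at most
$3^{n/3}$ by the theorem of Moon and Moser~\cite{MooMos65}.
\end{itemize}

This completes the induction.
\end{proof}

Branching at degree three or more, with a separate treatment of smaller
degrees, is the scheme that Eppstein~\cite{Epp03} uses to count maximal
independent sets. When three divides $n$, the vertex cover formula of a
union of disjoint triangles attains the bound.

\begin{theorem}\label{thm:three}
Every 3-CNF formula $F$ satisfies $p(F)\le2^n$. If $F$ has a 2-clause
then $p(F)\le\frac34\,2^n$. If it has two 2-clauses, or a clause of at
most one literal, then $p(F)\le\frac58\,2^n$.
\end{theorem}

\begin{proof}
We prove the three statements together by induction on $n$. For $n=0$,
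either $F$ has no clauses and $p(F)=1$, or it has the empty clause and
$p(F)=0$. For $n>0$, a clause of at most one literal gives
$p(F)\le2^{n-1}$, so suppose there is none. Discard every 3-clause that
contains a 2-clause of $F$, and take the first of the following cases
that applies.

\begin{itemize}
\item Two 2-clauses $\{x,y\}$ and $\{x,z\}$ share a literal. If
$z=\bar y$, every prime implicant contains $x$ and $p(F)\le2^{n-1}$.
Otherwise the three variables are distinct, and each prime implicant
contains either $x$ or both $y$ and $z$. If $\bar x$ occurs, then $F[x]$
has a clause of at most two literals, and
$$p(F)\le\tfrac34\,2^{n-1}+2^{n-2}=\tfrac58\,2^n.$$
If $\bar x$ does not occur, then omitting $x$ determines all three
variables, and
$$p(F)\le2^{n-1}+2^{n-3}=\tfrac58\,2^n.$$

\item There is a 2-clause $\{x,y\}$ such that $\bar x$ does not occur.
Then
$$p(F)\le p(F[x])+p(F[y][x^*])\le\tfrac34\,2^n.$$
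A second 2-clause would contain neither $x$ nor $y$, and would leave a
clause of at most two literals in both smaller formulas. The bound then
improves to $\frac9{16}\,2^n<\frac58\,2^n$.

\item There is a 2-clause $\{x,y\}$, and both $\bar x$ and $\bar y$
occur. We use $p(F)\le p(F[x])+p(F[y])$. If $D$ is a clause containing
$\bar x$, then $D\setminus\{\bar x\}$ is a clause of $F[x]$, so
$p(F[x])\le\frac34\,2^{n-1}$. If $F$ has a second 2-clause $C$, then
$C\setminus\{\bar x\}$ is also a clause of $F[x]$. Either one of these
two clauses has at most one literal, or they are distinct, since $C$ is
not a proper subset of $D$. In that case
$p(F[x])\le\frac58\,2^{n-1}$. The same estimates hold for $F[y]$, and
adding them gives the required bounds.

\item All clauses are 3-clauses, and some literal $\bar x$ does not
occur. Then $p(F)\le p(F[x])+p(F[x^*])\le2^n$.

\item All clauses are 3-clauses, all literals occur, and some literal
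$x$ occurs at least twice. Then $F[x]$ has a 2-clause, while $F[\bar x]$
and $F[x^*]$ each have two. Hence
$$p(F)\le(\tfrac34+\tfrac58+\tfrac58)\,2^{n-1}=2^n.$$

\item All clauses are 3-clauses and every literal occurs exactly once.
There are $2n/3$ clauses, and a prime implicant takes one literal from
each. Form a loopless cubic multigraph on the clauses, in which each
variable joins the two clauses containing its literals. A minimal edge
cover partitions the clauses into stars. In a star with $j$ edges, there
are $3^{j-1}(9-j)$ ways to take one literal from each clause without
taking both literals of a star edge. For $j=1,2,3$ this equals $8$,
$21$, and $54$, which is at most $8^{(j+1)/2}$. Multiplying over the
stars gives $p(F)\le8^{n/3}=2^n$.
\end{itemize}

These cases are exhaustive, so all three statements hold.
\end{proof}

The clauses $\{x,y,z\}$ and $\{\bar x,\bar y,\bar z\}$ have six prime
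implicants, and disjoint copies of them have $6^{n/3}\approx1.8171^n$.

\section{Formulas with Many Prime Implicants}

We now turn to the lower bound. We will define a random formula of which
every fixed term is a prime implicant with probability
$2^{-O(n/k+\log n)}$. It is convenient to describe first the sets of
literals that an implicant is allowed to {\em omit}.

Let $b$ be a power of two and let $U$ be a nonempty set of at most $b^2$
elements. Partition $U$ into $L=\lceil|U|/b\rceil$ {\em blocks} of size
at most $b$. Merge the blocks into a binary tree, in rounds numbered
$\ell=0,1,\ldots$: in each round, pair off the current sets and replace
each pair by its union, leaving at most one set to wait for the next
round. We identify each node with its set, so the root is $U$. The
{\em level} of any other node is the round in which it is merged with
its sibling. Siblings have equal levels, and levels strictly increase
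along a path toward the root. A node of level $\ell$ has at most
$2^\ell b$ elements. Round $\ell$ takes place only if $2^\ell<L\le b$,
so there are at most $\lceil L/2^\ell\rceil\le2L/2^\ell$ nodes of level
$\ell$, and
$$r_\ell=b/2^\ell\qquad\mbox{and}\qquad g_\ell=4^{\ell+1}$$
are positive integers.

All the random choices below are independent. For each non-root node
$A$, of level $\ell$, we give an integer label $\lambda_A(W)$ to every
$W\subseteq A$ with $|W|\le r_\ell$. If $|W|<r_\ell$, the label is
$|W|$. If $|W|=r_\ell$, it is chosen from $\{r_\ell,\ldots,|A|\}$ so
that
$$\Pr[\lambda_A(W)\ge s]=\binom{s}{r_\ell}^{-1}
\qquad(r_\ell\le s\le|A|).$$
For $S\subseteq U$, our {\em estimate} of $|S\cap A|$ is
$$e_A(S)=\max\{\lambda_A(W): W\subseteq S\cap A,\ |W|\le r_\ell\}.$$
We also give $A$ a uniformly random residue $a_A$ modulo $g_\ell$.

Next we assign a {\em capacity} $c_A(S)$ to each node, from the root
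down. The capacity of the root is a uniformly random member of
$\{0,\ldots,|U|\}$, the same for all $S$. If $A$ has level $\ell$,
parent $P$, and sibling $A'$, then $c_A(S)$ is the smallest integer $c$
with
$$c\ge c_P(S)-e_{A'}(S)\qquad\mbox{and}\qquad
c\equiv a_A\pmod{g_\ell}.$$
Call $S$ {\em admissible} if $|S\cap B|\le c_B(S)$ for every block $B$.

The use of a known total to turn a lower bound on one part into an upper
bound on another goes back to Berkowitz's treatment of slice functions
(see~\cite{Val86}). Here it is applied approximately, and the residues
correct the error.

\begin{lemma}\label{lem:width}
For every outcome of the random choices, each subset of an admissible
set is admissible. There are at most $2^{8b}L$ minimal inadmissible
sets, and each has at most $3b$ elements.
\end{lemma}

\begin{proof}
Enlarging $S$ cannot decrease any estimate. Rounding up to a residue
class is a nondecreasing operation, so by induction from the root,
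enlarging $S$ cannot increase any capacity. This gives the first claim.

Let $S$ be minimal inadmissible, with $|S\cap B|>c_B(S)$. The capacity
$c_B(S)$ depends on $S$ only through the estimates at the siblings of
the nodes on the path from $B$ to the root. There is at most one such
sibling at each level. For each one, choose a set $W$ attaining the
maximum in its estimate. The union of these sets with $S\cap B$ is a
subset of $S$ with the same estimates at these siblings and the same
intersection with $B$. It is therefore inadmissible, and equals $S$.
Hence $|S|\le b+\sum_\ell r_\ell\le3b$.

A set of size at most $2^\ell b$ has at most
$(e2^\ell b/r_\ell)^{r_\ell}=(e4^\ell)^{r_\ell}$ subsets of size at most
$r_\ell$. So, for a given $B$, the logarithm of the number of choices
for $S$ is at most
$$b+\sum_{\ell\ge0}\frac{b}{2^\ell}(\log e+2\ell)=(5+2\log e)\,b<8b.$$
There are $L$ choices for $B$.
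\end{proof}

\begin{lemma}\label{lem:estimate}
For every $S\subseteq U$ and every node $A$ of level $\ell$, with
probability at least $1/2$ we have
$|S\cap A|\le e_A(S)<|S\cap A|+g_\ell$.
\end{lemma}

\begin{proof}
Write $s=|S\cap A|$, $r=r_\ell$, and $g=g_\ell$. If $s<r$ then
$e_A(S)=s$. Otherwise $S\cap A$ has $N=\binom sr$ subsets of size $r$,
each of which independently has label at least $s$ with probability
$1/N$. Thus $\Pr[e_A(S)<s]=(1-1/N)^N\le1/e$.

The event $e_A(S)\ge s+g$ is impossible if $s+g>|A|$. If
$s+g\le|A|\le2^\ell b$, its probability is at most
$$\binom sr\Big/\binom{s+g}r\le\Bigl(\frac s{s+g}\Bigr)^r
\le\exp\Bigl(-\frac{gr}{2^\ell b}\Bigr)=e^{-4}.$$
Finally, $e^{-1}+e^{-4}<1/2$.
\end{proof}

\begin{lemma}\label{lem:maximal}
Every $S\subseteq U$ is a maximal admissible set with probability at
least $2^{-20L}/(|U|+1)$.
\end{lemma}

\begin{proof}
Consider the event that the root has capacity $|S|$ and that, at every
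other node $A$, the inequalities of Lemma~\ref{lem:estimate} hold and
$a_A$ is the residue of $|S\cap A|$. A node of level $\ell$ meets its
conditions with probability at least $1/(2g_\ell)=2^{-(2\ell+3)}$,
independently of the others. Since
$$\sum_{\ell\ge0}\frac{2L}{2^\ell}(2\ell+3)=20L,$$
the event has probability at least $2^{-20L}/(|U|+1)$.

When it occurs, we claim that $c_A(S)=|S\cap A|$ at every node. This
holds at the root. If it holds at the parent $P$ of siblings $A$ and
$A'$ of level $\ell$, then
$$|S\cap A|-g_\ell<c_P(S)-e_{A'}(S)\le|S\cap A|,$$
and rounding up to the residue $a_A$ gives exactly $|S\cap A|$. So $S$
is admissible. If $S'$ is obtained by adding to $S$ a new element of a
block $B$, then $|S'\cap B|>c_B(S)\ge c_B(S')$, and $S'$ is
inadmissible. By Lemma~\ref{lem:width}, $S$ is maximal.
\end{proof}

\begin{lemma}\label{lem:formula}
For every $n\ge1$ and every power of two $b$, there is a $3b$-CNF
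formula on $n$ variables, with at most $2^{8b+1}n$ clauses, that has at
least $3^n\,2^{-44\lceil n/b\rceil}/(n+1)^2$ prime implicants.
\end{lemma}

\begin{proof}
Divide the variables into groups of size $b^2$, of which the last may be
smaller. For each group, carry out the construction twice,
independently: once with $U$ equal to its set of positive literals and
once with $U$ equal to its set of negative literals. The clauses of $F$
are all the resulting minimal inadmissible sets. They are consistent,
because each uses only one sign. There are $\lceil n/b\rceil\le n$
blocks of each sign, so Lemma~\ref{lem:width} gives the bounds on the
width and the number of clauses.

A term $T$ intersects all clauses arising from $U$ exactly when
$U\setminus T$ is admissible. The sets $U$ partition the literals, so
$T$ is a prime implicant exactly when every $U\setminus T$ is maximal
admissible. For a full group, $L=b$ and $|U|+1\le2^{2L}$, so the
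probability in Lemma~\ref{lem:maximal} is at least $2^{-22L}$. For the
last group it is at least $2^{-22L}/(n+1)$. Multiplying over both signs
and all groups, each of the $3^n$ terms is a prime implicant with
probability at least $2^{-44\lceil n/b\rceil}/(n+1)^2$. Some outcome has
at least the expected number of prime implicants.
\end{proof}

\begin{theorem}\label{thm:main}
For $2\le k\le n$ we have $p(n,k)=3^{n-\Theta(n/k+\log n)}$, with
absolute implied constants.
\end{theorem}

\begin{proof}
Write $p(n,k)=3^{n-d}$. Theorem~\ref{thm:upper} gives
$p(n,k)\le3^ne^{-2n/(3k)}$, so $d=\Omega(n/k)$. The $O(3^n/\sqrt n)$
bound of Chandra and Markowsky~\cite{ChaMar78}, which holds for all
Boolean functions, gives $d\ge\frac12\log_3n-O(1)$. Since $n/k\ge1$, the
two together give $d=\Omega(n/k+\log n)$.

In the other direction, $d\le n$ suffices for $k=2$. For $k\ge3$, apply
Lemma~\ref{lem:formula} with the power of two $b$ for which
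$3b\le k<6b$. This gives $d=O(n/k+\log n)$.
\end{proof}

\section{Formulas with Few Clauses}

It is also natural to limit the number of clauses instead of their
width. Miltersen, Radhakrishnan, and Wegener~\cite{MRW05} studied the
size of a smallest DNF equivalent to such a formula. We obtain the
corresponding result for the complete list of prime implicants. The
upper bound uses Schuler's width reduction~\cite{Sch05}, with the width
chosen according to the clause density as in~\cite{CIP06}.

\begin{theorem}
For $2n\le m\le n2^n$, the largest number of prime implicants of a CNF
formula with $n$ variables and at most $m$ clauses is
$3^{n-\Theta(n/\log(m/n)+\log n)}$.
\end{theorem}

\begin{proof}
Fix $k\ge3$, define $M(F)$ using this $k$, and let $\theta=(3/4)^k$. We
claim that a formula $F$ with at most $h$ clauses longer than $k$
satisfies
$$p(F)\le M(F)(1-\theta)^{-h}.$$
We use induction on the total length of $F$. If there is no long clause,
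Theorem~\ref{thm:upper} applies. Otherwise let $C'$ consist of $k$
literals of a long clause $C$. Form $F_1$ by replacing $C$ with $C'$,
and form $F_2$ by deleting the literals of $C'$ from every clause. A
prime implicant of $F$ is a prime implicant of $F_1$ if it meets $C'$,
and of $F_2$ if it does not. The formula $F_1$ has at most $h-1$ long
clauses, and $M(F_1)\le M(F)$. Removing all occurrences of one literal
multiplies $M$ by $1/(1+q)$ or by $(1+q)/(1+2q)$. Both are at most
$3/4$, so $M(F_2)\le\theta M(F)$. Hence
$$p(F)\le M(F)(1-\theta)^{-(h-1)}+\theta M(F)(1-\theta)^{-h}
=M(F)(1-\theta)^{-h},$$
which proves the claim.

Since $\theta\le1/2$, a formula with at most $m$ clauses has
$p(F)\le3^n\exp(2\theta m-2n/(3k))$. Some $k=O(\log(m/n))$ makes
$2\theta m\le n/(3k)$, and then $p(F)\le3^ne^{-n/(3k)}$. As
$n/\log(m/n)\ge1$, we can combine this with the Chandra--Markowsky bound
just as in Theorem~\ref{thm:main}.

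For the lower bound, a single prime implicant suffices when $m/n<2^9$.
Otherwise apply Lemma~\ref{lem:formula} with the largest power of two
$b$ such that $2^{8b+1}\le m/n$. This $b$ is $\Omega(\log(m/n))$.
\end{proof}

\section{Conclusions}

We have determined how much a limit on the width or on the number of
clauses reduces the number of prime implicants of a CNF formula, up to a
constant factor in the amount saved in the exponent. For fixed $k$, the
maximum grows as $(3-\Theta(1/k))^n$.

We have not determined the constant. The one in
Lemma~\ref{lem:formula} is far from the one in Theorem~\ref{thm:upper},
and we made no attempt to optimize it. Our formulas are also found by a
random choice. Is there an explicit family with as many prime
implicants?

The exact rate of growth remains unknown for every $k\ge3$. For $k=3$ it
lies between $6^{1/3}$ and $2$. Is the lower value correct? The bound of
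$2^n$ fails for $k=5$: requiring at least two true and at least two
false values among six variables gives a 5-CNF formula with $90$ prime
implicants. The same requirement on five variables gives a 4-CNF formula
with $30$, and a growth rate of $30^{1/5}\approx1.974$. Can a 4-CNF
formula have more prime implicants than it has truth assignments?

\end{document}
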